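\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\P{{\mathbb P}}
\def\O{{\mathcal O}}
\def\E{{\mathcal E}}
\def\cA{{\mathcal A}}
\def\cX{{\mathcal X}}
\def\m{{\mathfrak m}}
\def\p{{\mathfrak p}}
\def\Zh{{\widehat{\mathbb Z}}}
\def\Qb{{\overline{\mathbb Q}}}
\def\kb{{\overline{\kappa}}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}

\title[Skolem's Conjecture for Transcendental Bases]
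{Skolem's Conjecture for Transcendental Bases and the Mordell--Weil Sieve over Finitely Generated Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Skolem conjectured that a system of purely exponential equations has an integer solution as soon as it has a solution modulo every modulus. We prove the conjecture over every finitely generated domain of characteristic $0$, for any number of equations and unknowns, provided that the group generated by the bases contains no algebraic number of infinite order. With no hypothesis on the bases, we reduce the conjecture over finitely generated domains to the case of number fields, which remains open.

We also treat abelian varieties. Over a finitely generated field, the Mordell--Weil sieve with finite quotient rings cuts out exactly the rational points of every curve of genus at least $2$ that is not defined over $\Qb$. The corresponding statement holds for all subvarieties of abelian varieties with trivial $\Qb$-trace.
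\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical Background}

In 1937, Skolem \cite{Sk37} proposed a local-global principle for exponential Diophantine equations. We state it over a finitely generated domain, that is, an integral domain $R\supseteq\Z$ which is finitely generated as a ring. Any system with complex coefficients and bases is defined over such a ring.

For $\alpha=(\alpha_1,\dots,\alpha_r)\in(R^*)^r$ and $x\in\Z^r$, write $\alpha^x=\alpha_1^{x_1}\cdots\alpha_r^{x_r}$.

\begin{defn}
An \emph{exponential system} $\E$ over $R$ is a finite set of equations
\begin{equation}\label{eq: system}
\sum_{i=1}^n c_{hi}\,\alpha_i^{x}=0\qquad(1\le h\le H)
\end{equation}
in an unknown $x\in\Z^r$, where $c_{hi}\in R$ and $\alpha_i\in(R^*)^r$. Its \emph{group of bases} is the subgroup $\Gamma\subseteq R^*$ generated by the coordinates of $\alpha_1,\dots,\alpha_n$.
\end{defn}

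\begin{conj}[Skolem's conjecture for $R$]\label{conj: skolem}
If an exponential system over $R$ has a solution modulo every ideal of finite index in $R$, then it has a solution in $\Z^r$.
\end{conj}

The classical case is that of a ring of $S$-integers in a number field, where few instances are known. Schinzel \cite{Sch77} treated binomial equations, and Bartolome, Bilu and Luca \cite{BBL13} treated one equation in one unknown when $\Gamma$ has rank one. The conjecture is also one of the two hypotheses under which the zeros of a simple linear recurrence are shown to be computable in \cite{BLNOPW22}; see \cite{Ba26} for recent conditional results.

Conjecture \ref{conj: skolem} is a statement about subvarieties of tori, and it is closely related to a conjecture of Harari and Voloch on integral points \cite{HV10}. Its counterpart for abelian varieties predicts the success of the Mordell--Weil sieve. This goes back to Scharaschkin \cite{Sc99} for curves and to Stoll \cite{St07} in general, and Stoll proved it for finite subschemes over number fields. Over global function fields, large classes of cases were settled by Poonen and Voloch \cite{PV10} and by Sun \cite{Su13}.

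Poonen and Voloch also consider function fields of characteristic $0$. There they use valuations that are trivial on the constant field, so the residue rings are infinite. Conjecture \ref{conj: skolem} only allows finite quotient rings, and we keep this restriction throughout.

\subsection{Exponential Equations with Transcendental Bases}

Let $\widehat R$ be the inverse limit of the finite quotients of $R$. It is the product of the completions $\widehat R_\m$ at the maximal ideals of $R$. Since $\widehat R^*$ is profinite, $\alpha^x\in\widehat R^*$ is defined for all $x\in\Zh^r$. We call $x\in\Zh^r$ a \emph{profinite solution} of $\E$ if \eqref{eq: system} holds in $\widehat R$. By compactness, the hypothesis of Conjecture \ref{conj: skolem} is equivalent to the existence of a profinite solution.

Our first result proves the conjecture when the bases are transcendental in the following sense. There is no restriction on the coefficients, on the rank of $\Gamma$, or on algebraic relations among the bases.

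\begin{thm}\label{thm: main-transcendental}
Let $\E$ be an exponential system over a finitely generated domain $R$. Suppose that every algebraic number in its group of bases is a root of unity. Then the following hold.
\begin{enumerate}
\item The integer solutions of $\E$ are dense in the set of profinite solutions. In particular, Conjecture \ref{conj: skolem} holds for $\E$.
\item For all but finitely many primes $p$, if $\E$ has a solution modulo every ideal whose index is a power of $p$, then $\E$ has an integer solution.
\end{enumerate}
\end{thm}

For arbitrary bases, only the algebraic part of $\Gamma$ can obstruct the conjecture.

\begin{thm}\label{thm: main-reduction}
Let $\E$ be an exponential system over a finitely generated domain, with group of bases $\Gamma$, and let $\hat x\in\Zh^r$ be a profinite solution. Then there exist $x_0\in\Z^r$, a subgroup $\Lambda\subseteq\Z^r$, and an exponential system $\E'$ in an unknown $w\in\Lambda$, such that
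\begin{enumerate}
\item $\E'$ is defined over a ring of $S$-integers in a number field, and its bases lie in $\Gamma\cap\Qb$;
\item $\hat x-x_0$ lies in $\Lambda\otimes\Zh$ and is a profinite solution of $\E'$;
\item if $w\in\Lambda$ solves $\E'$, then $x_0+w$ solves $\E$.
\end{enumerate}
Consequently, Conjecture \ref{conj: skolem} for rings of $S$-integers implies Conjecture \ref{conj: skolem} for all finitely generated domains.
\end{thm}

\begin{rmk}
We do not prove Conjecture \ref{conj: skolem} over number fields. Our method uses derivations of $R$, and it gives no information when all the bases are algebraic.
\end{rmk}

For linear recurrences, the reduction gives unconditional results even when $\Gamma\cap\Qb$ has large rank.

\begin{cor}\label{cor: recurrences}
Let $u_x=\sum_{i=1}^n c_i\alpha_i^x$, where $c_i\in R\setminus\{0\}$, $\alpha_i\in R^*$, and $\alpha_i/\alpha_j$ is not a root of unity for $i\ne j$. Suppose that there is an index $b$ such that $\alpha_j/\alpha_b$ is algebraic for at most one $j\neq b$. Then every profinite solution of $u_x=0$ is an integer. This applies whenever $n\le5$ and some ratio $\alpha_i/\alpha_j$ is transcendental.
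\end{cor}

We also obtain a local-global principle for orbits of subvarieties, in the spirit of the dynamical Brauer--Manin obstruction of Hsia and Silverman \cite{HS09}.

\begin{cor}\label{cor: orbits}
Let $R$ be a finitely generated domain with fraction field $K$, and let $g\in\GL_{N+1}(R)$ be diagonalizable over $\overline K$. Suppose that every algebraic number in the group generated by the ratios of its eigenvalues is a root of unity. Let $Z,V\subseteq\P^N_R$ be closed subschemes with $g^n(Z_K)\cap V_K=\emptyset$ for all $n\in\Z$. Then there is an ideal $I$ of finite index such that
\[
g^n\bigl(Z(R/I)\bigr)\cap V(R/I)=\emptyset\qquad\text{for all }n\in\Z.
\]
\end{cor}

\subsection{Connection to the Mordell--Weil Sieve}

Let $R$ be a finitely generated domain with fraction field $K$. Let $\cA$ be an abelian scheme over $R$ and $\cX\subseteq\cA$ a closed subscheme, with generic fibres $A$ and $X$. The group $A(K)$ is finitely generated by the Lang--N\'eron theorem. We assume that $A(K)=\cA(R)$, which can always be arranged by inverting an element of $R$. Every element of $A(K)\otimes\Zh$ then has an image in each of the finite groups $\cA(R/I)$. We say that it \emph{survives the sieve} if this image lies in $\cX(R/I)$ for every ideal $I$ of finite index.

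\begin{thm}\label{thm: main-abelian}
Suppose that one of the following holds:
\begin{enumerate}
\item $X$ is a smooth geometrically connected curve of genus at least $2$, and $X_{\overline K}$ is not defined over $\Qb$;
\item there is no nonzero homomorphism to $A_{\overline K}$ from an abelian variety defined over $\Qb$.
\end{enumerate}
Then the set of elements of $A(K)\otimes\Zh$ that survive the sieve is the closure of $X(K)$. In case $(1)$ it is $X(K)$ itself.
\end{thm}

In particular, if $X(K)$ is empty, then by compactness a single finite quotient $R/I$ shows this: the image of $A(K)$ misses $\cX(R/I)$.

\subsection{Outline of the paper}

In Section \ref{sec: independence}, we prove a linear independence theorem for profinite powers of non-constant units. Differentiation controls the $p$-adic component of an exponent. The other components only contribute roots of unity, which we separate by Kummer theory on the fibre in characteristic $p$.

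In Section \ref{sec: skolem}, we deduce Theorems \ref{thm: main-transcendental} and \ref{thm: main-reduction} and their corollaries.

In Section \ref{sec: abelian}, we prove Theorem \ref{thm: main-abelian}. As in \cite{PV10}, a differential form of the Mordell--Lang theorem confines the local points to finitely many cosets. We then select one coset by adapting an argument of Stoll \cite{St07}.

\section{Linear Independence of Profinite Powers}\label{sec: independence}

In this section, we first choose a convenient ring to work over, and then prove Proposition \ref{prop: independence}, on which all our results about exponential systems rest.

\subsection{Preliminaries on models}

Let $R\subseteq R'$ be finitely generated domains. A maximal ideal $\m'$ of $R'$ has finite residue field, so $\m=\m'\cap R$ is maximal and there is a continuous homomorphism $\widehat R_\m\to\widehat{R'}_{\m'}$. Hence a profinite solution over $R$ is also one over $R'$. The same holds if we only use maximal ideals of one residue characteristic. We are therefore free to enlarge $R$.

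\begin{defn}
Let $k$ be a number field and $\O=\O_k[1/M]$ for some integer $M\geq1$. A \emph{good model} over $\O$ is a finitely generated $\O$-algebra $R$, together with $\gamma=(\gamma_1,\dots,\gamma_s)\in(R^*)^s$, such that
\begin{enumerate}
\item[(G1)] $R$ is free as an $\O$-module and is smooth over $\O$, with geometrically integral fibres;
\item[(G2)] $\gamma_1,\dots,\gamma_s$ form a basis of $(R\otimes_\O\Qb)^*/\Qb^*$;
\item[(G3)] on every fibre, including the generic one, the forms $\dlog\gamma_1,\dots,\dlog\gamma_s$ are linearly independent over the base field.
\end{enumerate}
\end{defn}

We use two standard facts about a variety over an algebraically closed field. Its group of units modulo constants is free abelian of finite rank, and this group does not change when the algebraically closed base field is enlarged.

\begin{lem}\label{lem: model}
Let $R_0$ be a finitely generated domain and $\Gamma\subseteq R_0^*$ a finitely generated subgroup. Then there is a good model $(R,\gamma)$ over some $\O$ such that $R_0\subseteq R$ and $\Gamma\subseteq\O^*\cdot\gamma^{\Z^s}$.
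\end{lem}

\begin{proof}
After inverting an element, we may assume that $R_0\otimes\Q$ is smooth over $\Q$. It is then normal, so it contains the algebraic closure $k_0$ of $\Q$ in its fraction field. Thus $X=\Spec\bigl((R_0\otimes\Q)\otimes_{k_0}\Qb\bigr)$ is a smooth integral variety. Choose a basis $\gamma_1,\dots,\gamma_s$ of its units modulo constants.

The divisors of the $\gamma_l$ on a normal compactification of $X$ are linearly independent over $\Z$, and hence over $\Qb$. Taking residues along the boundary divisors shows that the forms $\dlog\gamma_l$ are linearly independent over $\Qb$.

Each generator of $\Gamma$ has the form $\beta\gamma^e$ with $\beta\in\Qb^*$ and $e\in\Z^s$. Choose a number field $k\supseteq k_0$ containing these $\beta$, over which the $\gamma_l$ are defined. Let $R$ be the ring of functions on $X$ generated by $R_0$ and $\O=\O_k[1/M]$. For $M$ sufficiently divisible, the $\beta$ are units of $\O$, the $\gamma_l$ are units of $R$, and $R$ is smooth over $\O$ with geometrically integral fibres. By generic freeness, we may also assume that $R$ and $\Omega_{R/\O}$ are free $\O$-modules. Finally, the matrix of the $\dlog\gamma_l$ in an $\O$-basis of $\Omega_{R/\O}$ has a nonzero $s\times s$ minor. Inverting this minor gives (G3).
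\end{proof}

For the rest of the section, we fix a good model $(R,\gamma)$ and a maximal ideal $\p$ of $\O$. Let $p$ be its residue characteristic, $\kb$ an algebraic closure of its residue field, and $\O_\p$ the completion of $\O$ at $\p$. Put $\overline X=\Spec(R\otimes_\O\kb)$. For $y\in\Zh^s$, we write $y_p\in\Z_p^s$ for its $p$-adic component. Every element of $\kb^*$ has finite order, so $\gamma(\xi)^y\in\kb^*$ is defined for $\xi\in\overline X(\kb)$.

\subsection{Separating exponents on the special fibre}

\begin{lem}\label{lem: kummer}
Let $z_1,\dots,z_h\in\Zh^s$ be nonzero elements whose $p$-adic components vanish. Then there is $\xi\in\overline X(\kb)$ such that $\gamma(\xi)^{z_j}\ne1$ for all $j$.
\end{lem}

\begin{proof}
We first check that the $\gamma_l$ are multiplicatively independent modulo constants on $\overline X$. Suppose that $\gamma^e$ is constant for some nonzero $e\in\Z^s$. A function whose $p$-th power is constant is itself constant, so we may assume that $e\not\equiv0\pmod p$. Then $\sum_l e_l\dlog\gamma_l=0$, contrary to (G3).

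Let $\eta=(\eta_1,\dots,\eta_u)$ be a basis of the units of $\overline X$ modulo constants. Every constant is a root of unity. Hence there are an integer $N_0\ge1$ and an injective homomorphism $\iota:\Z^s\to\Z^u$ such that $\gamma^{N_0e}=\eta^{\iota(e)}$ for all $e\in\Z^s$. Since $\Zh$ is flat over $\Z$, the elements $z_j'=\iota(z_j)\in\Zh^u$ are nonzero, and their $p$-adic components vanish. It suffices to find $\xi$ with $\eta(\xi)^{z_j'}\ne1$ for all $j$.

Choose $N$ prime to $p$ such that every $z_j'$ has order greater than $h$ in $(\Z/N)^u$. For each $j$, the vectors $a\in(\Z/N)^u$ with $a\cdot z_j'=0$ form a subgroup of index greater than $h$. These $h$ subgroups cannot cover $(\Z/N)^u$. We may thus fix $a\in\Z^u$ with
\[
a\cdot z_j'\not\equiv0\pmod N\qquad(1\le j\le h).
\]

Let $\F_q\subseteq\kb$ be a field over which $\overline X$ and $\eta$ are defined, with $q\equiv1\pmod N$. Let $g$ generate $\F_q^*$, and consider the cover of $\overline X$ given by
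\[
g^{a_l}w_l^N=\eta_l\qquad(1\le l\le u).
\]
Since $\overline X$ is normal, a unit which is an $\ell$-th power in the function field is the $\ell$-th power of a unit. So the $\eta_l$ are independent modulo $\ell$-th powers for every prime $\ell\mid N$, and the cover is geometrically irreducible by Kummer theory. The number and the degrees of its defining equations do not depend on $q$. By the Lang--Weil estimate, it has an $\F_q$-point once $q$ is large.

Let $\xi$ be the image of such a point. Then $\eta(\xi)^{z_j'}$ lies in the class of $g^{a\cdot z_j'}$ in $\F_q^*/(\F_q^*)^N$, and this class is nontrivial.
\end{proof}

\subsection{The independence theorem}

We need the following case of the Mordell--Lang theorem for tori.

\begin{thm}[\cite{La84}, \cite{Ev99}]\label{thm: roots-of-unity}
Let $c_1,\dots,c_n$ be nonzero elements of a field of characteristic $0$. Up to a common factor, the equation $\sum_i c_i\zeta_i=0$ has only finitely many solutions in roots of unity for which no nonempty proper subsum vanishes.
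\end{thm}

\begin{prop}\label{prop: independence}
Let $y_1,\dots,y_n\in\Zh^s$ be pairwise distinct modulo $\Z^s$, and let $c_1,\dots,c_n\in R\otimes_\O\O_\p$. Suppose that
\begin{equation}\label{eq: relation}
\sum_{i=1}^n c_i\gamma^{y_i}=0\quad\text{in }\widehat R_\m
\end{equation}
for every maximal ideal $\m$ of $R$ above $\p$. Then $c_1=\dots=c_n=0$.
\end{prop}

\begin{proof}
Let $W$ be the completion of the maximal unramified extension of $\O_\p$. It is a complete discrete valuation ring with residue field $\kb$. Put $L=\Frac W$ and $R_W=R\otimes_\O W$. By (G1), $R_W$ is a Noetherian domain containing $R\otimes_\O\O_\p$. Let $F$ be its fraction field.

For $\xi\in\overline X(\kb)$, let $C_\xi$ be the completed local ring of $R_W$ at $\xi$, and let $\m_\xi$ be its maximal ideal. Then $R_W\subseteq C_\xi=W[[t_1,\dots,t_d]]$, where $t_1,\dots,t_d\in R_W$ are \'etale coordinates at $\xi$. The map $R\to C_\xi$ extends continuously to one of the rings $\widehat R_\m$. Hence \eqref{eq: relation} holds in every $C_\xi$.

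In $C_\xi$, write $\gamma_l=\omega_{\xi,l}\langle\gamma_l\rangle$. Here $\omega_{\xi,l}\in W$ is the root of unity of order prime to $p$ that lifts $\gamma_l(\xi)$, and $\langle\gamma_l\rangle\in1+\m_\xi$. By continuity,
\begin{equation}\label{eq: teichmuller}
\gamma^y=\omega_\xi^{\,y}\,\langle\gamma\rangle^{y_p}\qquad(y\in\Zh^s).
\end{equation}
The derivations $\partial=\partial/\partial t_j$ of $C_\xi$ are continuous and preserve $F$. Again by continuity,
\begin{equation}\label{eq: log-derivative}
\frac{\partial(\gamma^y)}{\gamma^y}=\sum_{l=1}^s (y_p)_l\,\frac{\partial\gamma_l}{\gamma_l}\in F.
\end{equation}
The elements of $\Frac C_\xi$ killed by all these derivations are those of $L$, since $\Frac C_\xi\subseteq L((t_1))\cdots((t_d))$.

\smallskip
\textbf{Step I:} \emph{We have $\gamma^y\in F$ if and only if $y_p\in\Z^s$.}

If $y_p=e\in\Z^s$, then \eqref{eq: teichmuller} applied to $y-e$ gives $\gamma^y=\gamma^e\omega_\xi^{\,y-e}\in F$. Conversely, suppose that $f=\gamma^y$ lies in $F$. By \eqref{eq: log-derivative},
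\[
\dlog f=\sum_l (y_p)_l\dlog\gamma_l\quad\text{in }\Omega_{F/L}.
\]
This form is regular on the smooth variety $\Spec(R\otimes_\O L)$. As $L$ has characteristic $0$, the function $f$ has no zero or pole there. By (G2), $f$ is a constant multiple of $\gamma^e$ for some $e\in\Z^s$. Comparing logarithmic differentials and using (G3), we get $y_p=e$.

\smallskip
\textbf{Step II:} \emph{If $v_1,\dots,v_m\in\Zh^s$ have $p$-adic components that are pairwise distinct modulo $\Z^s$, then $\gamma^{v_1},\dots,\gamma^{v_m}\in C_\xi$ are linearly independent over $F$.}

This is the classical argument of Ostrowski and Kolchin \cite{Ko68}. Suppose otherwise, and take a relation $\sum_{i\in J}f_i=0$ of minimal length, where $f_i\in F^*\gamma^{v_i}$. Then $|J|\geq2$. Fix $j\in J$. For each $\partial$ we have
\[
\sum_{i\in J\setminus\{j\}}\Bigl(\frac{\partial f_i}{f_i}-\frac{\partial f_j}{f_j}\Bigr)f_i=0.
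\]
The coefficients lie in $F$ by \eqref{eq: log-derivative}, so they vanish by minimality. Hence $f_i/f_j\in L$, and so $\gamma^{v_i-v_j}\in F$, for all $i\in J$. This contradicts Step I.

\smallskip
\textbf{Step III:} \emph{Conclusion.}

Group the indices $i$ according to the class of $(y_i)_p$ modulo $\Z^s$. This partition does not depend on $\xi$. By Step I, the part of \eqref{eq: relation} coming from one group is an $F$-multiple of any one of its powers $\gamma^{y_i}$. By Step II, each such part vanishes in every $C_\xi$. We may therefore assume that there is only one group.

Divide the relation by $\gamma^{y_1}$, and absorb integer powers of $\gamma$ into the $c_i$. We are reduced to the case where the $y_i$ are distinct and all their $p$-adic components vanish. Suppose that the $c_i$ are not all zero, and discard those that are. By \eqref{eq: teichmuller}, the relation now reads
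\begin{equation}\label{eq: torsion-relation}
\sum_i c_i\,\omega_\xi^{\,y_i}=0\quad\text{in }F,\qquad\text{for all }\xi\in\overline X(\kb).
\end{equation}
Here neither the field $F$ nor the coefficients $c_i$ depend on $\xi$.

A minimal nonempty vanishing subsum of \eqref{eq: torsion-relation} has at least two terms. Applying Theorem \ref{thm: roots-of-unity} to each of the finitely many possible subsums, we obtain an integer $B\ge1$ with the following property: for every $\xi$ there are $i\ne j$ such that $\omega_\xi^{B(y_i-y_j)}=1$. Reducing to $\kb$ gives
\[
\gamma(\xi)^{B(y_i-y_j)}=1.
\]
Since $\Zh$ is torsion-free, the elements $B(y_i-y_j)$ with $i\neq j$ are nonzero. This contradicts Lemma \ref{lem: kummer}.
\end{proof}

\begin{rmk}
The proof needs the relation modulo all powers of $\p$. In characteristic $p$, the equation $t^x+(1-t)^x=1$ is solved by every power of $p$, and hence by the accumulation points of these powers in $\Zh$, which are not integers.
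\end{rmk}

\section{Skolem's Conjecture over Finitely Generated Domains}\label{sec: skolem}

In this section, we use Proposition \ref{prop: independence} to split an exponential system into blocks with algebraic bases. We then prove the statements of the introduction on exponential systems, recurrences and orbits.

\subsection{Reduction to algebraic bases}

\begin{lem}\label{lem: abelian-groups}
Let $\phi:G\to G'$ be a homomorphism of finitely generated abelian groups, with kernel $\Lambda$. If $\hat x\in G\otimes\Zh$ satisfies $\phi(\hat x)\in G'$, then $\hat x\in x_0+\Lambda\otimes\Zh$ for some $x_0\in G$.
\end{lem}

\begin{proof}
The cokernel $Q$ of $\phi$ embeds in $Q\otimes\Zh$, where $\phi(\hat x)$ maps to zero. So $\phi(\hat x)=\phi(x_0)$ for some $x_0\in G$. By flatness, the kernel of $\phi$ on $G\otimes\Zh$ is $\Lambda\otimes\Zh$.
\end{proof}

Let $\E$ be the system \eqref{eq: system}. By Lemma \ref{lem: model}, we may assume that it is defined over a good model $(R,\gamma)$ and that
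\[
\alpha_i^x=\beta_i^x\,\gamma^{e_i(x)}\qquad(x\in\Z^r),
\]
where $\beta_i\in(\O^*)^r$ and $e_i:\Z^r\to\Z^s$ is a homomorphism.

Fix $\hat x\in\Zh^r$. Write $i\sim j$ if $(e_i-e_j)(\hat x)\in\Z^s$, and call the classes of this equivalence relation \emph{blocks}. Put
\[
\Lambda=\{w\in\Z^r: e_i(w)=e_j(w)\text{ whenever }i\sim j\}.
\]
Lemma \ref{lem: abelian-groups}, applied to $\phi=(e_i-e_j)_{i\sim j}$, gives a decomposition $\hat x=x_0+\hat w$ with $x_0\in\Z^r$ and $\hat w\in\Lambda\otimes\Zh$.

Choose an index $b$ in each block $J$. For $i\in J$, define a homomorphism
\[
\theta_i:\Lambda\to\Gamma\cap\O^*,\qquad\theta_i(w)=\alpha_i^w/\alpha_b^w=\beta_i^w/\beta_b^w.
\]
For every $w\in\Lambda$, and by continuity for every $w\in\Lambda\otimes\Zh$, we have
\begin{equation}\label{eq: blocks}
\sum_{i=1}^n c_{hi}\alpha_i^{x_0+w}
=\sum_J\beta_b^w\gamma^{e_b(w)}E_{h,J}(w),
\qquad E_{h,J}(w)\coloneqq\sum_{i\in J}c_{hi}\alpha_i^{x_0}\theta_i(w).
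\end{equation}
None of these data depends on the choice of a prime.

\begin{prop}\label{prop: blocks}
Let $\p$ be a maximal ideal of $\O$. If $\hat x$ solves $\E$ in $\widehat R_\m$ for every $\m$ above $\p$, then $E_{h,J}(\hat w)=0$ in $R\otimes_\O\O_\p$ for all $h$ and $J$.
\end{prop}

\begin{proof}
As $J$ varies, the exponents $e_b(\hat w)=e_b(\hat x)-e_b(x_0)$ are pairwise distinct modulo $\Z^s$. Moreover, $\beta_b^{\hat w}\in\O_\p^*$ and $E_{h,J}(\hat w)\in R\otimes_\O\O_\p$. So we may apply Proposition \ref{prop: independence} to \eqref{eq: blocks} with $w=\hat w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main-reduction}]
Expand the coefficients $c_{hi}\alpha_i^{x_0}$ in a basis of the free $\O$-module $R$. The equations $E_{h,J}(w)=0$ then become a finite exponential system $\E'$ over $\O$, whose bases are values of the $\theta_i$. This gives (1). Proposition \ref{prop: blocks}, applied to every $\p$, gives (2). Identity \eqref{eq: blocks} gives (3).
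\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main-transcendental}]
Write $\O=\O_k[1/M]$ for the base of the good model. Let $p$ be any prime not dividing $M$, and let $\p$ be a maximal ideal of $\O$ above $p$. Suppose that $\hat x\in\Zh^r$ solves $\E$ modulo every ideal of $p$-power index. This holds for every profinite solution. Under the hypothesis of (2), such an $\hat x$ exists by compactness. So it suffices to prove that $\hat x$ is a limit of integer solutions.

By Proposition \ref{prop: blocks}, we have $E_{h,J}(\hat w)=0$ in $R\otimes_\O\O_\p$. By hypothesis, the $\theta_i$ take values in roots of unity, so they have finite order. Hence $\theta_i(w)=\theta_i(\hat w)$ for all $i$ as soon as $w\in\Lambda$ is close enough to $\hat w$. For such $w$ we get $E_{h,J}(w)=0$ in $R$, and \eqref{eq: blocks} shows that $x_0+w$ solves $\E$.
\end{proof}

\subsection{Applications to recurrences and orbits}

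\begin{proof}[Proof of Corollary \ref{cor: recurrences}]
We use the notation above with $r=1$. Suppose that $\hat x\in\Zh\setminus\Z$ is a profinite solution. The group $\Zh/\Z$ is torsion-free. Thus $i\sim j$ if and only if $e_i=e_j$, that is, if and only if $\alpha_i/\alpha_j$ is algebraic. In particular $\Lambda=\Z$, and we may take $x_0=0$.

The block of $b$ has at most two elements. It cannot be $\{b\}$, because Proposition \ref{prop: blocks} would then give $c_b=0$. So it is $\{b,j\}$ for some $j$. With $\theta=\alpha_j/\alpha_b\in\O^*$, we obtain
\[
c_b+c_j\theta^{\hat x}=0\quad\text{in }R\otimes_\O\O_\p,\qquad\text{for every }\p.
\]
In an $\O$-basis of $R$, take a coordinate in which $c_j$ is nonzero. This gives $\rho\in k$ such that $\theta^{\hat x}=\rho$ in every completion $k_\p$. In particular, $\rho\in\O^*$.

By Chevalley's theorem \cite{Ch51}, every subgroup of finite index in $\O^*$ contains the units congruent to $1$ modulo some nonzero ideal of $\O$. So the map $\O^*\otimes\Zh\to\prod_\p\O_\p^*$ is injective, and $\theta^{\hat x}=\rho$ holds in $\O^*\otimes\Zh$. The homomorphism $x\mapsto\theta^x$ from $\Z$ to $\O^*$ is injective, since $\theta$ is not a root of unity. Lemma \ref{lem: abelian-groups} now gives $\hat x\in\Z$, a contradiction.

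For the last assertion, a partition of at most five indices into at least two classes has a class with at most two elements.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: orbits}]
Suppose that no such ideal exists. Then the sets
\[
\{(n,z)\in\Zh\times Z(R/I):g^nz\in V(R/I)\}
\]
form an inverse system of nonempty compact sets. A point of the limit gives $\hat n\in\Zh$ and, for every $\m$, a point $z_\m\in Z(\widehat R_\m)$ with $g^{\hat n}z_\m\in V(\widehat R_\m)$. This property persists when $R$ is enlarged. So we may assume that $R$ is smooth over $\Z$ and that $g$ is diagonal. After rescaling $g$, we may also assume that its first entry is $1$.

Following Yang and Zhong \cite[Section 3]{YZ26}, we turn the incidence condition into a closed condition on the group. Since $Z_K$ is proper, the set
\[
T=\{\tau\in\GL_{N+1,K}:\tau(Z_K)\cap V_K\ne\emptyset\}
\]
is Zariski closed. Let $P_1,\dots,P_H$ be polynomials with coefficients in $R$ that define it. Each $\widehat R_\m$ is a domain containing $R$, and $g^{\hat n}$ is a point of $T$ over its fraction field. So $\hat n$ is a profinite solution of the exponential system $P_1(g^x)=\dots=P_H(g^x)=0$. By Theorem \ref{thm: main-transcendental}, this system has an integer solution $n$. Then $g^n(Z_K)$ meets $V_K$, a contradiction.
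\end{proof}

\section{The Mordell--Weil Sieve for Abelian Varieties}\label{sec: abelian}

In this section, we prove Theorem \ref{thm: main-abelian}. We begin with a substitute for Lemma \ref{lem: kummer}.

\subsection{Preliminaries on profinite points}

The proof of the next lemma follows Stoll's treatment of finite subschemes \cite[Section 3]{St07}. It uses two known results.

\begin{itemize}
\item Let $A$ be an abelian variety over a number field $k$. There is an integer $m\ge1$ that kills $H^1(\Gal(k(A[N])/k),A[N])$ for every $N\geq1$. This is a consequence of Serre's theorem on homotheties; see \cite[Section 3]{St07}.
\item Let $\cA$ be an abelian scheme over a finitely generated domain $R$. There is a ring homomorphism $R\to\Qb$ whose specialization map is injective on $\cA(R)$. This is N\'eron's specialization theorem; see \cite{Ma89}.
\end{itemize}

\begin{lem}\label{lem: nonvanishing}
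Let $\cA$ be an abelian scheme over a finitely generated domain $R$, and let $z_1,\dots,z_h\in\cA(R)\otimes\Zh$ be nonzero. Then there is a maximal ideal $\m$ such that every $z_i$ has nonzero image in $\cA(\widehat R_\m)$.
\end{lem}

\begin{proof}
Choose $\sigma:R\to\Qb$ as in N\'eron's theorem. Its image lies in some ring $\O_k[1/M]$. Let $A$ be the fibre of $\cA$ at $\sigma$, regarded over $k$. By flatness, the $z_i$ specialize to nonzero elements of $A(k)\otimes\Zh$, which we denote by the same letters. For each finite place $v\nmid M$ of $k$, the map $\sigma$ extends to a continuous homomorphism $\widehat R_\m\to\O_v$ for some $\m$. So it suffices to find such a place $v$ at which all the $z_i$ have nonzero image in $A(k_v)$.

A torsion element of $A(k)\otimes\Zh$ lies in $A(k)$, which embeds in every $A(k_v)$. We may therefore assume that all the $z_i$ have infinite order. Choose $N$ such that each $mz_i$ has order greater than $h$ in $A(k)/NA(k)$, and choose $P_i\in A(k)$ congruent to $z_i$ modulo $N$. Put $k_N=k(A[N])$, and let
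\[
\phi_i:\Gal(\Qb/k_N)\to A[N]
\]
be the Kummer homomorphism of $P_i$.

By inflation and restriction, $m$ kills the kernel of $A(k)/NA(k)\to H^1(k_N,A[N])$. So if $n\phi_i=0$, then $nmP_i\in NA(k)$. Hence $\phi_i$ has order greater than $h$, and its kernel has index greater than $h$. These $h$ kernels do not cover $\Gal(\Qb/k_N)$.

By the Chebotarev density theorem, there is a place $w\nmid M$ of $k_N$ whose Frobenius element lies in none of the kernels. Then no $P_i$ is divisible by $N$ in $A((k_N)_w)$. Since $z_i-P_i$ is divisible by $N$, no $z_i$ vanishes there. We take $v$ to be the place below $w$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: main-abelian}}

Recall that the Kolchin closure of a set of points of a variety over a differential field is the common zero set of the differential polynomials that vanish on it. We use the following theorem of Buium. It is proved in \cite{Bu92} for Kolchin closed subgroups of type zero, and the Kolchin closure of a finitely generated subgroup is of this kind.

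\begin{thm}[\cite{Bu92}]\label{thm: buium}
Let $F$ be a differentially closed field of characteristic $0$, with field of constants $C$. Let $A$ be an abelian variety over $F$, and let $\Sigma$ be the Kolchin closure of a finitely generated subgroup of $A(F)$. Let $Y\subseteq A$ be an irreducible closed subvariety of general type such that $Y\cap\Sigma$ is Zariski dense in $Y$. Then the Albanese variety of a smooth projective model of $Y$ is defined over $C$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm: main-abelian}]
The set of elements that survive the sieve is closed and contains $X(K)$. Conversely, put $\Gamma=A(K)$, and suppose that $\hat x\in\Gamma\otimes\Zh$ survives. We will pass to finite extensions of $K$, keeping $\Gamma$ fixed.

\smallskip
\textbf{Step I:} \emph{Finitely many cosets.}

Let $t_1,\dots,t_d$ be a transcendence basis of $K$ over $\Q$. Choose $\lambda_1,\dots,\lambda_d\in\Qb$ linearly independent over $\Q$, and put $K_1=K(\lambda_1,\dots,\lambda_d)$. Equip $K_1$ with the derivation
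\[
\delta=\sum_{j=1}^d\lambda_jt_j\frac{\partial}{\partial t_j}.
\]
Its constants are the algebraic numbers in $K_1$. So a differential closure $F$ of $K_1$ has field of constants $\Qb$.

Let $\Sigma\subseteq A(F)$ be the Kolchin closure of $\Gamma$, and let $Z$ be the Zariski closure of $X\cap\Sigma$. We can describe $Z$ on an affine open subset $U$ of $A_{K_1}$ as follows. Let $I_\Gamma$ be the ideal of differential polynomials on $U$, with coefficients in $K_1$, that vanish on $\Gamma\cap U$. As $\Gamma$ consists of $K_1$-points, $I_\Gamma$ defines $\Sigma\cap U$. By the differential Nullstellensatz, $Z\cap U$ is cut out by those regular functions on $U$ that lie in the radical differential ideal generated by $I_\Gamma$ and the ideal of $X$. In particular, $Z$ is defined over $K_1$, and we have the following property:
\begin{itemize}
\item[$(*)$] a point of $X\cap U$ over any differential field extension of $K_1$ lies on $Z$ if it is a zero of $I_\Gamma$.
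\end{itemize}

We claim that each irreducible component $Y$ of $Z_F$ is a translate of an abelian subvariety. Note that $Y\cap\Sigma$ is Zariski dense in $Y$.

In case (1), either $Y$ is a point or $Y=X_F$. In the latter event, Theorem \ref{thm: buium} shows that the Jacobian of $X_F$ is defined over $\Qb$. So is its principal polarization, because the N\'eron--Severi group does not grow under extensions of algebraically closed fields. By Torelli's theorem, $X_{\overline K}$ is then defined over $\Qb$, contrary to hypothesis. Thus $Y$ is a point.

In case (2), let $B$ be the identity component of the stabilizer of $Y$. By Ueno's theorem \cite{Ue75}, the subvariety $Y/B$ of $A/B$ is a point or is of general type. The image of $\Sigma$ in $A/B$ lies in the Kolchin closure of the image of $\Gamma$. So Theorem \ref{thm: buium} shows that the Albanese variety of $Y/B$ is defined over $\Qb$. Since $A/B$ is isogenous to an abelian subvariety of $A_F$, the induced homomorphism from this Albanese variety to $A/B$ is zero. Hence $Y/B$ is a point, and the claim is proved.

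Over a finite extension $K_2$ of $K_1$, we can now write
\[
Z=\bigcup_{i=1}^h(a_i+B_i)\subseteq X,
\]
where $a_i\in A(K_2)$ and the $B_i$ are abelian subvarieties. In case (1), all the $B_i$ are trivial.

Choose a finitely generated domain $R'\supseteq R$ with fraction field $K_2$. After inverting an element of $R'$, we may assume that $R'$ is smooth over $\Z$, that $\delta(R')\subseteq R'$, and that $a_i\in\cA(R')$. We may also assume that the quotient maps $A\to A/B_i$ extend to homomorphisms $\pi_i:\cA_{R'}\to\cA_i$ of abelian schemes over $R'$. Put
\[
z_i=\pi_i(\hat x)-\pi_i(a_i)\in\cA_i(R')\otimes\Zh.
\]

\smallskip
\textbf{Step II:} \emph{For every maximal ideal $\m$ of $R'$, some $z_i$ vanishes in $\cA_i(\widehat{R'}_\m)$.}

The ring $\widehat{R'}_\m$ is a regular local ring, so it is a domain, and it contains $R'$. Since $\delta(\m^{j+1})\subseteq\m^j$, the derivation $\delta$ extends continuously to it. Let $x_\m$ be the image of $\hat x$ in $\cA(\widehat{R'}_\m)$. It lies in $\cX(\widehat{R'}_\m)$, because $\hat x$ survives the sieve.

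Choose an affine open subset $\mathcal U\subseteq\cA$ containing the reduction of $x_\m$, and a sequence $x_n\in\Gamma$ tending to $\hat x$. For large $n$, the point $x_n$ lies in $\mathcal U(\widehat{R'}_\m)$, and its coordinates converge to those of $x_\m$.

Put $U=\mathcal U_{K_1}$ and let $P\in I_\Gamma$. After clearing denominators, $P$ is a differential polynomial in the coordinates of $\mathcal U$ with coefficients in $R'$. It is then continuous on $\mathcal U(\widehat{R'}_\m)$, so
\[
P(x_\m)=\lim_{n\to\infty}P(x_n)=0.
\]
By $(*)$, the point of $X$ over $\Frac\widehat{R'}_\m$ defined by $x_\m$ lies on some $a_i+B_i$. For this index, $\pi_i(x_\m)=\pi_i(a_i)$ over the fraction field. As $\cA_i$ is separated, the equality holds in $\cA_i(\widehat{R'}_\m)$.

\smallskip
\textbf{Step III:} \emph{Conclusion.}

Regard the $z_i$ as profinite points of the product $\cA_1\times\dots\times\cA_h$. By Step II and Lemma \ref{lem: nonvanishing}, we have $z_i=0$ for some $i$. Thus $\pi_i(\hat x)=\pi_i(a_i)$ lies in $\cA_i(R')$.

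Apply Lemma \ref{lem: abelian-groups} to $\pi_i:\Gamma\to\cA_i(R')$, whose kernel is $\Lambda=\Gamma\cap B_i$. We obtain $x_0\in\Gamma$ such that $\hat x\in x_0+\Lambda\otimes\Zh$. Then $\pi_i(x_0)=\pi_i(a_i)$, and therefore
\[
x_0+\Lambda\subseteq\Gamma\cap(a_i+B_i)\subseteq X(K).
\]
So $\hat x$ lies in the closure of $X(K)$. In case (1) we have $\Lambda=0$, and hence $\hat x=x_0\in X(K)$.
\end{proof}

\end{document}
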